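\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\as}{\mathcal{A}}
\newcommand{\SG}{\mathcal{I}_G}
\newcommand{\Xun}{X_{\mathfrak u}}
\newcommand{\Gun}{\Gamma_{\mathfrak u}}
\DeclareMathOperator{\dist}{dist}

\title{Continuous behavior of the spectra of aperiodic\\
Schr\"odinger operators by counting translates}
\author{Claude}
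\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a countable amenable group act on a compact metrizable space. The main theorem of Beckus' thesis, obtained jointly with Bellissard and De Nittis, says that closed invariant subsets converge in the Hausdorff topology if and only if the spectra of all associated normal operators converge. We prove this theorem in full in little more than a page. The proof rests on one inequality, which comes from counting the translates of a finite set that contain a given group element. It needs no continuous fields, no full $C^\ast$-algebras, no approximate eigenvectors and no commutator estimates.
\end{abstract}

\section{Introduction}

Why do two operators with similar local patterns have similar spectra, even if their difference is large in norm? Where does the amenability of the group enter? How much theory is needed to see this? The purpose of this note is to show that a counting argument and the spectral theorem are enough.

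\medskip

Consider a dynamical system $(X,G,\alpha)$ with an amenable, countable, discrete group $G$. A generalized Schr\"odinger operator $H$ assigns an operator $H_Y$ to every closed invariant subset $Y\subseteq X$. By \cite[Theorem~4.4.1]{Bec16}, see also \cite{BeBeNi18},
$$
X_n\to X_\infty
\qquad\Longleftrightarrow\qquad
\sigma(H_{X_n})\to\sigma(H_{X_\infty})\ \text{ for all normal } H,
$$
where both limits refer to the Hausdorff metric. This is the result on which the periodic approximations in \cite{Bec16} are based. It is reproved here as Theorem~\ref{Theo-Main}.

\subsection*{The known proofs}

The original proof of {\sc Beckus}, {\sc Bellissard} and {\sc De Nittis} arranges all subsystems into a continuous field of groupoids. It then invokes a theorem of {\sc Landsman} and {\sc Ramazan} \cite{LaRa01}, the equality of the full and the reduced $C^\ast$-algebra of an amenable groupoid, and the theory of continuous fields of $C^\ast$-algebras. For H\"older-continuous coefficients on lattices in $\RM^d$, {\sc Beckus}, {\sc Bellissard} and {\sc Cornean} \cite{BeBeCo19} gave a second proof by localizing resolvents with a partition of unity.

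\medskip

The most elementary proof for all amenable groups that we are aware of is due to {\sc Beckus} and {\sc Takase} \cite{BeTa25}, see also \cite[Lemma~8.14]{Bec26}. In the tradition of {\sc Avron}, {\sc van Mouche} and {\sc Simon} \cite{AvMoSi90}, an approximate eigenvector is multiplied by an almost invariant cut-off function and carried over to the other subsystem. The cut-off does not commute with the operator, and the resulting error has to be estimated. Such estimates also underlie the localization of pseudospectra in \cite{HeMoTe24,ChLiSe26}.

\subsection*{The strategy}

We localize the norm instead of an eigenvector. Then nothing has to be commuted and no truncation error occurs. There are three steps.

\begin{description}
\item[(I)] If a matrix over $G$ has finite range $K$, its rows in a finite set $F$ meet only the columns in $FK$. Summing over the translates of $F$ shows that blocks of size $F\times FK$ determine the norm up to the factor $(|FK|/|F|)^{1/2}$, cf.\ Lemma~\ref{Lem-Count}.
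\item[(II)] Amenability makes this factor close to $1$, and the norm of a finite block depends continuously on its entries. So $Y\mapsto\|H_Y\|$ is continuous, cf.\ Proposition~\ref{Prop-Norm}.
\item[(III)] The distance of a point to $\sigma(H_Y)$ can be read off from a norm, and its distance to $Y$ from a spectrum. This gives the two implications of Theorem~\ref{Theo-Main}.
\end{description}

The ingredients have a history. The count in (I) is the device behind the transference principle of {\sc Calder\'on} \cite{Cal68} and of {\sc Coifman} and {\sc Weiss} \cite{CoWe77}. That bounded windows nearly determine the norm is known as operator norm localization \cite{ChTeWaYu08,Sak14}; recent versions include \cite[Section~5]{FuHa25} and, by averaging square compressions over F\o lner translates, \cite{Lat26}. The quadratic polynomial in (III) is taken from {\sc Beckus} and {\sc Bellissard} \cite{BeBe16}. Its link to distance functions and the use of potentials for the converse implication appear in \cite[Sections~2.3 and~4.4]{Bec16}. Our contribution is the observation that the transference count can replace both the $C^\ast$-algebraic machinery and the cut-off analysis in this theorem.

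\medskip

Section~\ref{Sect-Setting} fixes the notation. The whole proof is contained in Sections~\ref{Sect-Tool} and~\ref{Ssect-General}. Subshifts are treated in Section~\ref{Ssect-Symbolic}. Section~\ref{Sect-Disc}, which is not needed for the theorem, deals with non-amenable groups and with rates of convergence.

\section{Dynamical systems and their operators}
\label{Sect-Setting}

Throughout, a countable discrete group $G$ with neutral element $e$ acts by homeomorphisms on a compact metric space $(X,d)$, and $gx$ stands for $\alpha_g(x)$. We use amenability in F\o lner's form: for every finite $K\subseteq G$ and every $\varepsilon>0$, some finite non-empty $F\subseteq G$ satisfies $|FK|\leq(1+\varepsilon)|F|$. The inverses of the sets in a left F\o lner sequence provide such $F$.

\medskip

Let $\SG(X)$ be the set of non-empty, closed, invariant subsets of $X$ with the Hausdorff metric $d_H$. The {\em universal space} is
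$$
\Xun\;:=\;\{(Y,y)\;|\;Y\in\SG(X),\ y\in Y\},\qquad g(Y,y):=(Y,gy),
$$
with the maximum of $d_H$ and $d$ as its metric. It is compact, because the non-empty closed subsets of $X$ form a $d_H$-compact space and $y\in Y$ and $gY=Y$ are closed conditions. A compactly supported continuous function $f$ on the {\em universal groupoid} $\Gun=\Xun\rtimes G$, which as a space is $\Xun\times G$, defines the operators
$$
(H_\omega\psi)(g)\;:=\;\sum_{k\in G}f(g^{-1}\omega|k)\,\psi(gk),
\qquad \omega\in\Xun,\ \psi\in\ell^2(G).
$$
Their norms are at most $\sum_k\|f(\cdot|k)\|_\infty$. Their matrix entries $H_\omega(g,h)=f(g^{-1}\omega|g^{-1}h)$ have the following three properties.

\begin{definition}[Operator families of finite range]
We write $\AG_0$ for the set of all families $H=(H_\omega)_{\omega\in\Xun}$ of operators on $\ell^2(G)$ such that
\begin{description}
\item[(O1)] there is a finite set $K\ni e$, called a {\em range}, with $H_\omega(g,h)=0$ unless $h\in gK$;
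\item[(O2)] $H_\omega(cg,ch)=H_{c^{-1}\omega}(g,h)$ for all $c,g,h\in G$;
\item[(O3)] each entry $H_\omega(g,h)$ is continuous in $\omega$.
\end{description}
\end{definition}

Conversely, each such family arises from $f(\omega|k):=H_\omega(e,k)$. Sums, products and adjoints preserve (O1)--(O3), so $\AG_0$ is a unital $\ast$-algebra, namely the convolution algebra $C_c(\Gun)$. Its completion $\AG$ in the norm $\|H\|:=\sup_\omega\|H_\omega\|$ is $C^\ast_{red}(\Gun)$. The elements of $\AG$ are again operator families. For $H\in\AG$ and $Y\in\SG(X)$, put
$$
H_Y\;:=\;\bigoplus_{y\in Y}H_{Y,y},\qquad\text{so that}\qquad \|H_Y\|=\sup_{y\in Y}\|H_{Y,y}\|.
$$
This direct sum is the faithful unital representation that defines $C^\ast_{red}(Y\rtimes G)$. Hence $\sigma(H_Y)$ is the set denoted by $\sigma(f_Y)$ in \cite{Bec16}.

\medskip

For a continuous $v:X\to\RM$, the {\em potential} $V\in\AG_0$ is given by $(V_{Y,y}\psi)(g):=v(g^{-1}y)\psi(g)$. The operator $V_Y$ is diagonal and its diagonal entries form the compact set $v(Y)$. Therefore
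\begin{equation}
\label{Eq-Potential}
\sigma(V_Y)\;=\;v(Y).
\end{equation}

\section{A tool to control the norms}
\label{Sect-Tool}

For $E\subseteq G$, let $P_E$ be the orthogonal projection of $\ell^2(G)$ onto $\ell^2(E)$.

\begin{lemma}[Counting translates]
\label{Lem-Count}
Let $F,K\subseteq G$ be finite and non-empty, and let $T$ be a bounded operator on $\ell^2(G)$ with $T(g,h)=0$ unless $h\in gK$. Then
$$
\|T\|^2\;\leq\;\frac{|FK|}{|F|}\;\sup_{g\in G}\|P_{gF}T\|^2 .
$$
\end{lemma}

\begin{proof}
Call the supremum $N$. Each element of $G$ lies in $gF$ for exactly $|F|$ values of $g$, and in $gFK$ for exactly $|FK|$ values of $g$. Since $P_{gF}T=P_{gF}TP_{gFK}$, every $\psi\in\ell^2(G)$ satisfies
\[
|F|\,\|T\psi\|^2\;=\;\sum_{g\in G}\|P_{gF}T\psi\|^2\;\leq\;N\sum_{g\in G}\|P_{gFK}\psi\|^2\;=\;N\,|FK|\,\|\psi\|^2.\qedhere
\]
\end{proof}

Let $H\in\AG_0$ have range $K$. By (O2), the matrices $P_{gF}H_{Y,y}$ and $P_FH_{Y,g^{-1}y}$ differ only by a relabeling of rows and columns. As $Y$ is invariant, the lemma gives
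\begin{equation}
\label{Eq-Local}
\|H_Y\|\;\leq\;\kappa\,\sup_{y\in Y}\|P_FH_{Y,y}\|,\qquad \kappa:=\big(|FK|/|F|\big)^{1/2}.
\end{equation}

\begin{proposition}[Continuous behavior of the norms]
\label{Prop-Norm}
If $G$ is amenable and $H\in\AG$, then $Y\mapsto\|H_Y\|$ is continuous on $\SG(X)$.
\end{proposition}

\begin{proof}
Uniform limits preserve continuity, so we may assume $H\in\AG_0$. Given $\varepsilon>0$, choose $F$ such that $\kappa\leq1+\varepsilon$ in \eqref{Eq-Local}. Now $P_FH_\omega$ is a finite matrix, of size $F\times FK$, with continuous entries. Its norm is thus uniformly continuous on the compact space $\Xun$. Let $\delta>0$ correspond to $\varepsilon$ in this uniform continuity, and let $d_H(Y,Z)<\delta$. For every $y\in Y$ there is a $z\in Z$ with $d(y,z)<\delta$, and then
$$
\|P_FH_{Y,y}\|\;\leq\;\|P_FH_{Z,z}\|+\varepsilon\;\leq\;\|H_Z\|+\varepsilon .
$$
By \eqref{Eq-Local}, $\|H_Y\|\leq(1+\varepsilon)(\|H_Z\|+\varepsilon)$. Exchanging $Y$ and $Z$, we conclude that $\|H_Y\|$ and $\|H_Z\|$ differ by at most $\varepsilon(\|H\|+1+\varepsilon)$.
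\end{proof}

\section{Characterization of the convergence of the spectra}

\subsection{General dynamical systems}
\label{Ssect-General}

The following classical fact is used once in $\CM$ and once in $X$.

\begin{lemma}
\label{Lem-Dist}
Let $A_n,A$ be non-empty closed subsets of a compact metric space $M$. If $\dist(x,A_n)\to\dist(x,A)$ for every $x\in M$, then $d_H(A_n,A)\to0$.
\end{lemma}

\begin{proof}
Distance functions are $1$-Lipschitz and $M$ is compact, so the convergence is uniform. Taking $x$ in $A_n\cup A$ shows $d_H(A_n,A)\leq\sup_{x\in M}|\dist(x,A_n)-\dist(x,A)|$.
\end{proof}

\begin{theorem}[Convergence of subsystems and of spectra, \cite{Bec16,BeBeNi18}]
\label{Theo-Main}
Let $G$ be amenable and $X_n\in\SG(X)$ for $n\in\NM\cup\{\infty\}$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $X_n\to X_\infty$ in $\SG(X)$.
\item[(ii)] $\sigma(H_{X_n})\to\sigma(H_{X_\infty})$ in the Hausdorff metric for every normal $H\in\AG$.
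\item[(iii)] $\sigma(V_{X_n})\to\sigma(V_{X_\infty})$ in the Hausdorff metric for every potential $V$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Put $m:=\|H\|$. All the spectra lie in the disc $D:=\{\lambda\in\CM\;|\;|\lambda|\leq m\}$. For $\lambda\in D$, consider $T:=4m^2-(H-\lambda)^\ast(H-\lambda)\in\AG$. Since $H_Y$ is normal and $|\mu-\lambda|\leq2m$ for $\mu\in D$, the spectral theorem yields
$$
\|T_Y\|\;=\;\max_{\mu\in\sigma(H_Y)}\big(4m^2-|\mu-\lambda|^2\big)\;=\;4m^2-\dist\big(\lambda,\sigma(H_Y)\big)^2 .
$$
By Proposition~\ref{Prop-Norm}, $\dist(\lambda,\sigma(H_{X_n}))\to\dist(\lambda,\sigma(H_{X_\infty}))$. Apply Lemma~\ref{Lem-Dist} in $D$.

\smallskip

(ii)$\Rightarrow$(iii): Potentials are self-adjoint.

\smallskip

(iii)$\Rightarrow$(i): For $x\in X$, let $V$ be the potential of $v:=d(x,\cdot)$. By \eqref{Eq-Potential}, $\min\sigma(V_Y)=\dist(x,Y)$. The minimum is $1$-Lipschitz for $d_H$, so $\dist(x,X_n)\to\dist(x,X_\infty)$. Apply Lemma~\ref{Lem-Dist} in $X$.
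\end{proof}

\begin{remark}
In \cite[Theorem~4.4.1]{Bec16}, the operators are the self-adjoint, or the normal, elements of $\AG_0$. Both classes lie between those in (ii) and (iii), so both versions are proven, as is the extension to $\AG$ in \cite[Remark~4.4.2]{Bec16}. Since $\SG(X)$ is a metric space, (i)$\Rightarrow$(ii) says that $Y\mapsto\sigma(H_Y)$ is continuous.
\end{remark}

\subsection{Symbolic dynamical systems}
\label{Ssect-Symbolic}

Let $X=\as^G$ for a finite alphabet $\as$, with $(g\xi)(h):=\xi(g^{-1}h)$. For a subshift $\Xi$ and a finite $S\subseteq G$, let $\Xi|_S:=\{\xi|_S\;|\;\xi\in\Xi\}$ be its set of patterns on $S$. An element $H\in\AG_0$ is {\em pattern equivariant with window $S$} if its coefficients $f(\Xi,\xi|k)$ depend only on $\xi|_S$ and $k$. In this case we write $H_\xi$ for $H_{\Xi,\xi}$.

\begin{corollary}[{Convergence of subshifts, \cite[Section~4.4.2]{Bec16}}]
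For an amenable group $G$ and subshifts $\Xi_n$, $n\in\NM\cup\{\infty\}$, the following statements are equivalent.
\begin{itemize}
\item[(i)] $\Xi_n\to\Xi_\infty$ in $\SG(\as^G)$.
\item[(ii)] For each finite $S\subseteq G$, $\Xi_n|_S=\Xi_\infty|_S$ holds for all large $n$.
\item[(iii)] $\sigma(H_{\Xi_n})\to\sigma(H_{\Xi_\infty})$ for every self-adjoint pattern equivariant $H$.
\item[(iv)] $\sigma(V_{\Xi_n})\to\sigma(V_{\Xi_\infty})$ for every pattern equivariant potential $V$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{Theo-Main} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. For (iv)$\Rightarrow$(ii), let $u$ be one of the finitely many elements of $\as^S$ and let $v$ be the indicator function of $\{\xi\;|\;\xi|_S=u\}$. By \eqref{Eq-Potential}, $\max\sigma(V_\Xi)$ is $1$ if $u\in\Xi|_S$ and $0$ otherwise. A convergent sequence of such values is eventually constant. Finally, (ii)$\Rightarrow$(i) holds because configurations that agree on a sufficiently large finite set are uniformly close.
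\end{proof}

\section{Discussion}
\label{Sect-Disc}

\subsection{Non-amenable groups}

It is pointed out in \cite[Remark~4.4.2]{Bec16} that amenability of the groupoids $Y\rtimes G$ can replace amenability of $G$. A weighted count covers this case and more. The group $G$ has {\em property A} if, for every finite $K\ni e$ and every $\varepsilon>0$, there are a finite set $F$ and a function $w:G\times G\to[0,1]$ such that, for all $g\in G$ and $k\in K$,
$$
w(c,g)=0\ \text{ unless } g\in cF,\qquad
\sum_{c\in G}w(c,g)=1,\qquad
\sum_{c\in G}|w(c,gk)-w(c,g)|\leq\varepsilon .
$$
As in \cite{HiRo00}, this holds as soon as one groupoid $Y\rtimes G$ is topologically amenable. Indeed, such a groupoid has non-negative functions $\phi_n\in C_c(Y\times G)$ with $\sum_h\phi_n(y|h)=1$ and $\sum_h|\phi_n(k^{-1}y|k^{-1}h)-\phi_n(y|h)|\to0$ uniformly in $y$, for each $k$. Fix $y_0\in Y$ and take $w(c,g):=\phi_n(g^{-1}y_0|g^{-1}c)$ with $n$ large.

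\begin{proposition}
The results of Sections~\ref{Sect-Tool}, \ref{Ssect-General} and~\ref{Ssect-Symbolic} remain true if amenability is replaced by property A.
\end{proposition}

\begin{proof}
Amenability served only to obtain the inequality in \eqref{Eq-Local} with a factor $\kappa$ close to $1$. Let $T$ be as in Lemma~\ref{Lem-Count} and put $E_{c,t}:=\{g\;|\;w(c,g)>t\}\subseteq cF$ for $t\in[0,1]$. For each $h\in G$,
$$
\sum_c\int_0^1\mathbf 1_{E_{c,t}}(h)\,dt=1,
\qquad
\sum_c\int_0^1\mathbf 1_{E_{c,t}K}(h)\,dt=\sum_c\max_{k\in K}w(c,hk^{-1})\leq1+|K|\varepsilon .
$$
With $N:=\sup_c\|P_{cF}T\|^2$, it follows as before that
$$
\|T\psi\|^2=\sum_c\int_0^1\|P_{E_{c,t}}T\psi\|^2dt
\;\leq\;N\sum_c\int_0^1\|P_{E_{c,t}K}\psi\|^2dt
\;\leq\;N(1+|K|\varepsilon)\|\psi\|^2 .
$$
Thus the inequality in \eqref{Eq-Local} holds with $\kappa=(1+|K|\varepsilon)^{1/2}$.
\end{proof}

Groups with property A are the exact groups \cite{Oza00}, for example the free groups. That they have norm localization is known \cite{Sak14}, and so is the connection between exactness and continuous fields \cite{KiWa99}.

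\begin{remark}
The last variant in \cite[Remark~4.4.2]{Bec16} only assumes that the full and the reduced norm of each $Y\rtimes G$ agree. Here no counting is needed, and a standard argument gives Proposition~\ref{Prop-Norm} and hence Theorem~\ref{Theo-Main}. Let $X_n\to X_\infty$. By uniform continuity, $Y\mapsto\max_{y\in Y}\varphi(Y,y)$ is continuous for every continuous real function $\varphi$ on $\Xun$. So $\|H_Y\|=\sup_F\max_y\|P_FH_{Y,y}\|$ is lower semi-continuous for $H\in\AG_0$. Likewise, the $I$-norm $\|f_Y\|_I$, the largest absolute row or column sum of $H_Y$, is continuous in $Y$. It dominates $\|H_Y\|$ by the Schur test. Thus the $C^\ast$-seminorm $p(f):=\limsup_n\|H_{X_n}\|$ is at most $\|f_{X_\infty}\|_I$. It therefore descends to $C_c(X_\infty\times G)$, all of whose elements are restrictions by Tietze's theorem. By the Gelfand--Naimark theorem it is the norm in an $I$-bounded representation. Hence $p(f)\leq\|f_{X_\infty}\|_{full}=\|H_{X_\infty}\|$.
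\end{remark}

\subsection{Rates of convergence}

The factor $\kappa$ in \eqref{Eq-Local} depends on the range of an operator but not on its coefficients. We may therefore insert polynomials of high degree. The choice of Chebyshev polynomials is borrowed from the theory of band matrices \cite{DeMoSm84}.

\begin{proposition}
Let $G$ be any countable group and let $H\neq0$ be normal and pattern equivariant with range $K$ and window $S$. Put $L:=K^{-1}K$. If two subshifts $\Xi$ and $\Theta$ have the same patterns on $L^{2n}S$ for an $n\geq1$, then
$$
d_H\big(\sigma(H_\Xi),\sigma(H_\Theta)\big)\;\leq\;\frac{\|H\|}{n}\sqrt{2(\kappa_n-1)},
\qquad \kappa_n:=\big(|L^{2n}|/|L^n|\big)^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $m:=\|H\|$, $\lambda\in\sigma(H_\Xi)$ and $r:=\dist(\lambda,\sigma(H_\Theta))$. The Chebyshev polynomial $q$ of degree $n$ satisfies $|q|\leq1$ on $[-1,1]$ and $q(1+t)\geq1+n^2t$ for $t\geq0$. The operator
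$$
T\;:=\;q\Big(1+\frac{r^2-(H-\lambda)^\ast(H-\lambda)}{2m^2}\Big)\in\AG_0
$$
has range $L^n$. The spectral theorem gives $\|T_\Theta\|\leq1$ and $\|T_\Xi\|\geq1+n^2r^2/(2m^2)$. For $F:=L^n$, the matrix $P_FT_\xi$ involves only the rows of $H_\xi$ indexed by $L^{2n}$, so it is determined by the restriction of $\xi$ to $L^{2n}S$. Hence $\|P_FT_\xi\|\leq\|T_\Theta\|\leq1$ for all $\xi\in\Xi$, and \eqref{Eq-Local} yields $\|T_\Xi\|\leq\kappa_n$. This is the asserted bound for $r$. Now exchange $\Xi$ and $\Theta$.
\end{proof}

For $G=\ZM^d$ and a centered cube $K$, we have $\kappa_n\leq2^{d/2}$. The distance of the spectra is then $O(1/n)$, which recovers the Lipschitz estimate of \cite[Proposition~1.1]{BeBeCo19} with a different constant. The H\"older estimates for more general coefficients in \cite{BeBeCo19,BeTa25}, and the non-discrete groups and groupoids of \cite{BeBeNi18,BeTa25}, go beyond the theorem of \cite{Bec16} and are not treated here.

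\end{document}
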